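# CP Violation Hidden from the Jarlskog Invariants for Any Number of Generations

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We present the extension to $n$ generations of the two standard tests of CP invariance in the quark sector, $\mathrm{Im}\,Q=0$ and $\mathrm{Tr}[H_u,H_d]^3=0$. These tests, reviewed in the lectures [1], are necessary and sufficient for three generations. We determine what replaces them for every $n\ge3$, and how many phases they can miss. Quarks of equal charge are taken to be non-degenerate, but nothing is assumed about the CKM matrix $V$. The *order* of a rephasing invariant is the number of CKM factors in it. We prove the following results.

**A.** Let $\ell_n=\max(2,\lfloor n/2\rfloor)$. The invariants of order at most $2\ell_n$ determine $V$ up to rephasing, and CP is conserved if and only if they are real. This order cannot be lowered. In particular, real quartets guarantee CP invariance if and only if $n\le5$. If the first complex invariant has order $2\ell\ge6$, its imaginary part is at most $4^{-\ell}$, and this value is attained.

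**B.** CP is conserved if and only if
$$\mathrm{Tr}\,[f(H_u),g(H_d)]^r=0\qquad\text{for all odd }r\le r_n\equiv2\left\lfloor\frac{n+2}{4}\right\rfloor+1\tag{1}$$
and all real polynomials $f,g$. The value $r_n$ cannot be lowered.

**C.** For $\ell\ge2$, let $N_\ell(n)$ be the largest number of physical phases of $V$ which can be varied without changing any invariant of order at most $2\ell$. Then $N_\ell(n)=0$ for $n\le2\ell+1$, while for all $n\ge2\ell+2$
$$\frac1{80}\,\frac n\ell\ln\frac n\ell\;\le\;N_\ell(n)\;\le\;48\,\frac n\ell\ln\frac n\ell\,.\tag{2}$$
The lower bound is realised by CP-violating matrices for which all those invariants are real. Thus the largest number of phases hidden from all Jarlskog invariants grows as $n\ln n$.

After a short review, we derive A and B in section 3 and C in section 4. Majorana neutrinos and vector-like quarks are treated in section 5.

## 2. Review of CP Violation with $n$ Generations

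### Rephasing invariants

Let $H_u=m_um_u^\dagger$ and $H_d=m_dm_d^\dagger$. In a weak basis where $H_u$ is diagonal,
$$H_u=\sum_\alpha m_\alpha^2\,P_\alpha\,,\qquad H_d=\sum_k m_k^2\,P'_k\,,$$
where $P_\alpha$ projects on the $\alpha$-th basis vector and $P'_k$ on the $k$-th column of $V$. The remaining freedom is the rephasing $V_{\alpha k}\to e^{i(\varphi_\alpha+\varphi_k)}V_{\alpha k}$. CP is conserved exactly when $V$ can be made real in this way [1].

The invariants of order $2\ell$ are
$$\mathrm{Tr}\big(P_{\alpha_1}P'_{k_1}\cdots P_{\alpha_\ell}P'_{k_\ell}\big)=\prod_{s=1}^{\ell}V_{\alpha_sk_s}V^*_{\alpha_{s+1}k_s}\,,\qquad\alpha_{\ell+1}\equiv\alpha_1\,.\tag{3}$$
For $\ell=1$ they are the squared moduli. For $\ell=2$ they are the quartets $Q$, whose imaginary parts are the Jarlskog invariants [2].

It is useful to draw a graph whose vertices are the rows and the columns of $V$, with an edge $(\alpha,k)$ whenever $V_{\alpha k}\neq0$. We then say that row $\alpha$ *meets* column $k$. A non-zero invariant of order $2\ell$ corresponds to a closed walk of length $2\ell$.

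An *array* $a$ assigns to each edge a number $a_{\alpha k}$, which may be real or defined modulo $\pi$ or $2\pi$. Its *flux* along a walk is obtained by adding $a_{\alpha k}$ for each step $\alpha\to k$ and subtracting it for each step $k\to\alpha$. The phase of (3) is the flux of $\arg V$.

An array has zero flux around every closed walk if and only if it is a *gauge array*, $a_{\alpha k}=\varphi_\alpha+\varphi_k$. Indeed, one can fix a vertex in each connected component and define the $\varphi$'s, up to sign, as the fluxes along walks starting there. It follows that CP is conserved if and only if all the invariants (3) are real, and that two matrices with the same invariants differ by a rephasing.

### The known tests

When $V$ has no zeros, all invariants reduce to moduli and quartets, so the Jarlskog invariants decide CP invariance for any $n$ [3, 4, 5]. The reduction involves division by CKM elements and breaks down when some of them vanish. The graph argument above, given for general systems of vectors by Chien and Waldron [6], then shows that order $2n$ suffices.

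Bering [7] studied the case with zeros and concluded that quartets are insufficient from $n=4$ onwards. That conclusion rests on a first-order count of parameters for a $4\times4$ pattern. We shall see in Example 2 that this pattern can always be made real, and that the threshold is $n=6$.

In the weak-basis approach, Bernabéu, Branco and Gronau [8] showed that CP invariance requires $\mathrm{Tr}[H_u,H_d]^r=0$ for odd $r$, and that $r=3$ is sufficient for three generations. Sufficient conditions in terms of general products of $H_u$ and $H_d$ were given in [9], and short lists for four generations in [9, 10]. We are not aware of an earlier determination of the order needed for general $n$, or of the number of phases missed at lower order.

## 3. CP Violation Beyond the Quartets

### 3.1 The shortest complex invariant

Consider an array which has zero flux around all closed walks of length four, but is not a gauge array. Let $\alpha_1,k_1,\dots,\alpha_\ell,k_\ell$ be a closed walk with non-zero flux and the least possible length, so that $\ell\ge3$. We call such a walk *minimal*, and denote by $J_s$ the set of columns met by both $\alpha_s$ and $\alpha_{s+1}$. Minimal walks have three properties.

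i) *A minimal walk is a polygon without chords.* A repeated vertex or a chord would split it into two shorter closed walks whose fluxes add up to its own. One of them would have non-zero flux.

ii) *Each $J_s$ has at least two elements.* The terms $V_{\alpha_sk}V^*_{\alpha_{s+1}k}$ with $k\in J_s$ are non-zero, and they sum to zero by orthogonality. This is the familiar restriction on zero patterns of unitary matrices [11].

iii) *The $J_s$ are disjoint.* Replacing $k_s$ by any $k\in J_s$ changes the flux by that of a closed walk of length four, so the new walk is again minimal. If $k$ also belonged to another $J_t$, it would meet a third row of the walk, since $\ell\ge3$. This would be a chord.

From ii) and iii) we obtain
$$2\ell\le n\,.\tag{4}$$
Hence an array with zero flux around all closed walks of length at most $2\ell_n$ is a gauge array.

We apply this twice. Taking $a=\arg V$ modulo $\pi$, we conclude that **CP is conserved if and only if the invariants of order at most $2\ell_n$ are real**. Taking $a=\arg W-\arg V$ modulo $2\pi$, for a matrix $W$ with the same moduli as $V$, we conclude that **these invariants determine $V$ up to rephasing**.

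For $n\le5$ order four cannot be lowered, since moduli do not distinguish $V$ from $V^*$. The following example shows that (4) is optimal for $n\ge6$.

**Example 1.** Consider the complementary projectors
$$A=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad B=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
For $\ell\ge3$, let $T$ be the $\ell\times\ell$ cyclic shift with $T_{s,s+1}=1$ for $s<\ell$ and $T_{\ell,1}=e^{i\delta}$. The matrix
$$V=\mathbf 1\otimes A+T\otimes B\tag{5}$$
is unitary. It is a quantum walk on a ring, of the kind studied in [12], threaded by a flux $\delta$. For six generations it reads
$$V=\begin{pmatrix}A&B&0\\0&A&B\\e^{i\delta}B&0&A\end{pmatrix}.$$

Grouping rows and columns in pairs maps the graph of $V$ onto a polygon with $2\ell$ sides, only one of which carries $\delta$. A closed walk of length less than $2\ell$ cannot wind around this polygon, so its invariant is real and independent of $\delta$. A walk of length $2\ell$ which does wind has the invariant $\pm4^{-\ell}e^{\pm i\delta}$. For $n>2\ell$ one adds unmixed generations.

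**Example 2.** The pattern proposed in [7] is $n=4$ with $V_{14}=V_{23}=V_{32}=V_{41}=0$ and the other entries non-zero. By rephasing we make $V_{11}$, $V_{12}$, $V_{13}$, $V_{21}$, $V_{31}$, $V_{24}$ and $V_{42}$ real. Any two rows have exactly two columns in common. Orthogonality of the pairs of rows $(1,2)$, $(1,3)$, $(2,3)$, $(1,4)$, $(2,4)$ then shows in turn that $V_{22}$, $V_{33}$, $V_{34}$, $V_{43}$, $V_{44}$ are real. CP is therefore conserved.

### 3.2 The strength of hidden CP violation

For three generations the largest value of $\mathrm{Im}\,Q$ is $1/(6\sqrt3)$ [1]. Let us find its analogue when the first complex invariant has order $2\ell\ge6$.

Take a minimal walk for $\arg V$ modulo $\pi$, with invariant $Z$, and define
$$\mu_s^+=\sum_{k\in J_s}|V_{\alpha_sk}|^2\,,\qquad\mu_s^-=\sum_{k\in J_{s-1}}|V_{\alpha_sk}|^2\,.$$
By iii), $\mu_s^++\mu_s^-\le1$. In a vanishing sum, no term exceeds half the sum of the moduli. Together with the Cauchy–Schwarz inequality, this gives
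$$|V_{\alpha_sk_s}V_{\alpha_{s+1}k_s}|\le\tfrac12\sqrt{\mu_s^+\mu_{s+1}^-}\,.$$
Multiplying over $s$, we find for any $n$
$$|\mathrm{Im}\,Z|\le2^{-\ell}\prod_s\sqrt{\mu_s^+\mu_s^-}\le4^{-\ell}\,.\tag{6}$$
Equality holds in Example 1 with $\delta=\pi/2$. This completes the proof of A.

The effect does not require exact zeros. Unitary matrices without zeros are dense, so for $n\ge6$ some of them have arbitrarily small Jarlskog invariants and a sextet with imaginary part close to $1/64$. For $n\le5$ this is impossible, by A and the compactness of $\mathsf U(n)$.

### 3.3 Invariant approach

Let $F=f(H_u)$, $G=g(H_d)$ and $C=[F,G]$. Since the masses are non-degenerate, the eigenvalues of $F$ and $G$ can be chosen freely. We shall show that, for every odd $r\ge3$,
$$\mathrm{Tr}\,C^q=0\ \text{ for all } f,g\text{ and all odd }q\le r\iff\text{all invariants of order}\le2(r-1)\text{ are real.}\tag{7}$$

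**Expansion in walks.** The power $C^q$ is a sum of products of $q$ factors $FG$ or $GF$, with a minus sign for each $GF$. For odd $q$, the products $(FG)^q$ and $(GF)^q$ cancel in the trace. Any other product, read cyclically, consists of $t\ge1$ runs of $FG$ alternating with $t$ runs of $GF$. A square $G^2$ appears at the end of each run of the first kind, and a square $F^2$ at the end of each run of the second.

By (3), the trace of such a product is a sum over closed walks of length $2(q-t)$. Each walk contributes its invariant times the eigenvalues at the vertices visited, and the eigenvalue is squared at $2t$ *marked* visits. The marks alternate between rows and columns, and they determine the product up to cyclic permutation.

Suppose that the $j$-th marked row is followed after $d_j$ steps by a marked column. The run between them contains $(d_j+1)/2$ factors $FG$. As $q$ is odd, the sign of the product is
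$$-\prod_{j=1}^t(-1)^{(d_j+1)/2}\,.\tag{8}$$

Reversing a marked walk conjugates its invariant and exchanges $FG$ with $GF$, which changes the sign. Only imaginary parts of invariants therefore survive. All the walks have length at most $2(q-1)$, and this proves the implication from right to left in (7).

For the converse, suppose that the first complex invariant $Z$ has order $2\ell$, with $2\le\ell\le r-1$. Its walk is a polygon without chords, by the argument of i). Label the vertices by $p=0,\dots,2\ell-1$ modulo $2\ell$, with $p$ even for rows. Let $y_p$ be the squared modulus of the entry on the edge $(p,p+1)$.

Choose $F$ and $G$ to have the eigenvalue $w_p$ at vertex $p$, and zero on all other rows and columns. Only walks along the polygon then contribute. Take $q=\ell+1$ for even $\ell$ and $q=\ell+2$ for odd $\ell$, so that $q$ is odd and $q\le r$.

These walks are too short to wind twice, and those which do not wind have real invariants. A marked walk which winds once occurs $q$ times, once for each choice of the first factor. Hence
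$$\mathrm{Tr}\,C^q=2iq\;\mathrm{Im}\,Z\;\,w_0w_1\cdots w_{2\ell-1}\;\mathcal P(w)\,,\tag{9}$$
where the polynomial $\mathcal P$ is the sum over marked walks winding once in the forward direction, with the starting point disregarded. We have to show that $\mathcal P\not\equiv0$.

**Even $\ell$.** Only $t=1$ contributes, and the walk is the polygon itself. From (8),
$$\mathcal P=(w_0-w_2+\dots-w_{2\ell-2})(w_1-w_3+\dots-w_{2\ell-1})\,,$$
which is not zero. For $n=3$ and $\ell=2$, eq. (9) reproduces the formula of [2, 8] with one vanishing eigenvalue in each sector.

**Odd $\ell$.** For $t=2$ the walk is the polygon. For $t=1$ it has one backward step, so it crosses some edge $(p,p+1)$ three times and acquires an extra factor $y_pw_pw_{p+1}$. The contributions to the coefficient of $w_0w_1w_2w_3$ in $\mathcal P$ are the following.

| $t$ | edge crossed three times | marked vertices | $d_j$ | contribution |
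|---|---|---|---|---|
| 2 | none | 0, 1, 2, 3 | 1, 1 | $-1$ |
| 1 | (0,1) | 2, 3 | 1 | $y_0$ |
| 1 | (1,2) | 0, 3 | 5 | $y_1$ |
| 1 | (2,3) | 0, 1 | 1 | $y_2$ |

Exchanging the roles of rows and columns only changes the sign of $C$, so the same calculation gives the coefficient of $w_{-1}w_0w_1w_2$ up to sign. Thus $\mathcal P\equiv0$ would require
$$y_0+y_1+y_2=1\,,\qquad y_{-1}+y_0+y_1=1\,.\tag{10}$$

Now let $J'$ be the set of columns, other than vertex 1, met by both the rows 0 and 2. By ii) and iii), row 0 meets some column outside $J'$ besides the vertices $-1$ and $1$. The sum of its squared moduli over $J'$ is therefore strictly less than $1-y_{-1}-y_0$. The corresponding sum for row 2 is strictly less than $1-y_1-y_2$. Orthogonality of the two rows and the Cauchy–Schwarz inequality give
$$y_0y_1<(1-y_{-1}-y_0)(1-y_1-y_2)\,.$$
Under (10) the right-hand side equals $y_1y_0$, which is a contradiction. This proves (7).

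The smallest odd $r$ with $r-1\ge\ell_n$ is $r_n$. Combining (7) with A, we conclude that **the conditions (1) are necessary and sufficient for CP invariance, and no smaller value of $r_n$ will do**. The cube of the commutator suffices for $n\le5$, the fifth power is needed for $6\le n\le9$, the seventh for $10\le n\le13$, and so on.

## 4. The Number of Hidden Phases

Fix $\ell\ge2$. We call a real array *$\ell$-flat* if its flux vanishes around all closed walks of length at most $2\ell$. For such an array, $a_{\alpha k}-a_{\beta k}$ takes the same value on all the columns met by both $\alpha$ and $\beta$. The matrix with entries $V_{\alpha k}e^{ia_{\alpha k}}$ is therefore unitary, and it has the same invariants as $V$ up to order $2\ell$.

Conversely, every matrix with these invariants has this form, with the short fluxes vanishing modulo $2\pi$. These are linear equations with integer coefficients for the phases. Modulo rephasing, their solutions form finitely many tori of dimension
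$$\nu_\ell(V)=\dim\frac{\{\ell\text{-flat arrays}\}}{\{\text{gauge arrays}\}}\,.$$
The number $N_\ell(n)$ is the maximum of $\nu_\ell(V)$ over $\mathsf U(n)$. It vanishes for $n\le2\ell+1$ by section 3.1. From now on we take $n\ge2\ell+2$ and write $x=n/\ell>2$.

Any bound like (2) must use unitarity. A matrix with the zero pattern of a finite projective plane has no quadrangles at all, and it carries of the order of $n^{3/2}$ phases.

### 4.1 A consequence of unitarity

Divide the columns into groups, and suppose that row $\alpha$ meets $c_\alpha$ of the groups. Let $\mathcal A$ be the space of 2-flat arrays which, within each row, are constant on each group. We shall show that
$$\dim\mathcal A\le n+2\sum_\alpha\ln c_\alpha\,.\tag{11}$$

We remove the rows one at a time. Let $U$ be the set of remaining rows, and $\mathcal A_U$ the subspace of arrays which vanish on the removed rows. At each stage, the columns met by a row $\alpha\in U$ are divided into $e_\alpha$ *cells* such that:

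(a) every array in $\mathcal A_U$ is constant on each cell of row $\alpha$;

(b) the restriction of row $\alpha$ of $V$ to each cell is orthogonal to all the removed rows.

Initially the cells are given by the groups, and $e_\alpha=c_\alpha$. When a row $\beta$ is removed, we merge into one all the cells of $\alpha$ which contain a column met by $\beta$.

Property (a) is preserved, because a 2-flat array vanishing on row $\beta$ is constant, in row $\alpha$, on the columns common to the two rows. Property (b) is also preserved. The merged cell contains all the common columns, so its scalar product with row $\beta$ is that of the two full rows, namely zero. The other cells do not overlap row $\beta$.

By (a), removing $\beta$ lowers $\dim\mathcal A_U$ by at most $e_\beta$. It remains to choose $\beta$ well.

Let $u_{\alpha\beta}$ be the amount by which $e_\alpha$ would drop if $\beta$ were removed. Let $\Pi_\alpha$ be the projector, of rank $e_\alpha$, on the span of the restrictions in (b). For $\alpha\neq\beta$ one has
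$$\mathrm{Tr}\,\Pi_\alpha\Pi_\beta\le u_{\alpha\beta}+u_{\beta\alpha}\,.\tag{12}$$
Indeed, both sides vanish if the rows have no common column. Otherwise exactly $u_{\alpha\beta}+1$ cells of $\alpha$ overlap row $\beta$, and vice versa, so the trace is at most $1+\min(u_{\alpha\beta},u_{\beta\alpha})$. This gives (12) unless both $u$'s vanish. In that case a single pair of cells overlaps, and the trace is zero because the rows are orthogonal.

Consider now the Hermitian matrix $X=\sum_{\alpha\in U}\Pi_\alpha/e_\alpha$. Its trace is $|U|$. By (b) and the unitarity of $V$, its rank is at most $|U|$. Hence $\mathrm{Tr}\,X^2\ge|U|$, and (12) gives
$$\sum_{\beta\in U}\frac1{e_\beta}\left[\,2\sum_{\alpha\in U,\;\alpha\ne\beta}\frac{u_{\alpha\beta}}{e_\alpha}-(e_\beta-1)\right]\ge0\,.$$
We remove a row $\beta$ for which the bracket is non-negative. Since $u/e\le\ln e-\ln(e-u)$, where $e$ stands for $e_\alpha$, the number $e_\beta-1$ is at most twice the decrease of $\sum_{\alpha\in U}\ln e_\alpha$ in this step. Summing over the $n$ steps proves (11).

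### 4.2 The upper bound

Suppose that each group has a *centre*, that is, a vertex within distance $\ell-1$ of all its columns. Given an $\ell$-flat array, let $\varphi_k$ be its flux along a shortest walk to $k$ from the centre of the group of $k$.

If a row $\alpha$ meets two columns $k,k'$ of one group, the closed walk from the centre through $k,\alpha,k'$ has length at most $2\ell$. Thus $a_{\alpha k}-\varphi_k=a_{\alpha k'}-\varphi_{k'}$, and the array is gauge equivalent to an element of $\mathcal A$. The space $\mathcal A$ also contains the $n$ rephasings of the rows. From (11),
$$\nu_\ell(V)\le2\sum_\alpha\ln c_\alpha\,.\tag{13}$$
Taking every column as a group by itself, one already finds $N_2(n)\le2n\ln n$.

For general $\ell$ we choose the groups by the random partition of Calinescu, Karloff and Rabani [13], with an average over the radius as in [14].

Let $h=\lfloor(\ell-1)/2\rfloor$, and take as possible centres a maximal set of vertices with mutual distances greater than $h$. Every vertex is then within distance $h$ of a centre. If a connected component has more than one centre, the balls of radius $\lfloor h/2\rfloor$ around its centres are disjoint, and each has at least $\lfloor h/2\rfloor+1\ge\ell/4$ vertices. There are $2n$ vertices in all, so no component has more than $8x$ centres.

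Fix an integer $\rho$ with $h+1\le\rho\le\ell-1$, and put the centres in a uniformly random order. Assign each column to the first centre within distance $\rho$ of it. For a given row $\alpha$, let $b_j$ be the number of centres within distance $j$ of $\alpha$, so that $1\le b_j\le8x$ for $j\ge h$.

A column met by $\alpha$ can only be assigned to a centre within distance $\rho+1$ of $\alpha$. Each of the $b_{\rho-1}$ centres within distance $\rho-1$ reaches all these columns, so only the first of them can receive any. Each of the other $b_{\rho+1}-b_{\rho-1}$ centres can receive one only if it precedes all of those, which has probability $1/(b_{\rho-1}+1)$. Therefore
$$\langle c_\alpha\rangle\le1+\frac{b_{\rho+1}-b_{\rho-1}}{b_{\rho-1}+1}\le\frac{b_{\rho+1}}{b_{\rho-1}}\,,\qquad\langle\ln c_\alpha\rangle\le\ln b_{\rho+1}-\ln b_{\rho-1}\,,$$
where the last step uses the concavity of the logarithm.

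There are $\lfloor\ell/2\rfloor\ge\ell/3$ allowed values of $\rho$. The sum of the last bound over these values telescopes to at most $2\ln8x$. Hence some radius and some order give $\sum_\alpha\ln c_\alpha\le6x\ln8x$. Inserting this in (13) and using $x>2$, we conclude that
$$N_\ell(n)\le12\,x\ln8x\le48\,x\ln x\,.$$

### 4.3 The lower bound

We insert free phases between block-diagonal matrices, as is done for complex Hadamard matrices [15]. The blocks will be connected by a graph of large girth, the girth being the length of the shortest cycle.

Let $\Gamma$ be a graph without isolated vertices, arranged in $D\ge2$ layers, with $n_0$ edges between each pair of consecutive layers and no others. Every vertex of an inner layer is required to have the same number of edges on its two sides.

To each vertex we attach a real orthogonal matrix without zeros, whose size is its number of edges on one side. Only the sizes 2 and 4 will occur, for which normalised Hadamard matrices can be used. To each edge we attach a phase $\theta$. We then define the $n_0\times n_0$ unitary matrix
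$$V(\theta)=O_1\,\Phi_1\,O_2\,\Phi_2\cdots\Phi_{D-1}\,O_D\,.\tag{14}$$
Here $O_s$ is the direct sum of the matrices in layer $s$, and the diagonal matrix $\Phi_s$ contains the factors $e^{i\theta}$ of the edges between layers $s$ and $s+1$. Each row belongs to a vertex of the first layer and each column to a vertex of the last. The entry $V_{\alpha k}$ is a sum over the paths which cross the layers from the vertex of $\alpha$ to that of $k$.

Assume that
$$\mathrm{girth}(\Gamma)>2\ell(D-1)\,.\tag{15}$$
There is then at most one path for each entry. The non-zero entries are $V_{\alpha k}(0)\,e^{ia_{\alpha k}}$, where $a_{\alpha k}$ is the sum of the $\theta$'s along the path.

A closed walk of length at most $2\ell$ in the graph of $V$ gives a closed walk in $\Gamma$ which is shorter than the girth. That walk lies in a tree, so it crosses each edge equally often in the two directions. Hence $a$ is $\ell$-flat, and all the invariants of $V(\theta)$ up to order $2\ell$ are real.

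Let us count the $\theta$'s for which $a$ is a gauge array, $a_{\alpha k}=\varphi_\alpha+\varphi_k$. For a vertex $v$ of $\Gamma$, choose a path from a row $\alpha$ to $v$, and let $\psi(v)$ be the sum of its $\theta$'s minus $\varphi_\alpha$. Continuing the path to a fixed column shows that $\psi(v)$ does not depend on the choice. The phase of each edge is then the difference of $\psi$ at its ends. The dimension of this set of $\theta$'s is thus at most the number of vertices, and
$$\nu_\ell(V)\ge\#\text{edges}(\Gamma)-\#\text{vertices}(\Gamma)\,.\tag{16}$$
Since $V(0)$ is real, CP is conserved only when all the fluxes of $a$ are multiples of $\pi$. This happens at finitely many points of the torus of physical phases.

We now use the theorem of Erdős and Sachs [16]. For every $\gamma\ge3$ there is a 4-regular simple graph of girth at least $\gamma$ with at most $4\sum_{j=1}^{\gamma-2}3^j$ vertices. Call this graph $\Gamma_0$, and its number of vertices $M<3^\gamma$.

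Suppose first that $x\ge108$, and take $\gamma=\lfloor\log_3(x/4)\rfloor\ge3$. Then
$$M<x/4\,,\qquad\ln x<(\gamma+1)\ln3+\ln4\le2\gamma\,.$$
There are two cases.

i) $\gamma\le4\ell$. Let $t=\lfloor\ell/\gamma\rfloor+1$, so that $t\le\ell$ and $t\le5\ell/\gamma$. Subdivide each edge of $\Gamma_0$ into $2t$ edges. The resulting graph is bipartite, and we regard its two parts as $D=2$ layers. Its girth is at least $2t\gamma>2\ell$, and $n_0=4tM\le n$. Eq. (16) gives $\nu_\ell\ge M$, so that $\nu_\ell/n_0\ge\gamma/(20\ell)$.

ii) $\gamma>4\ell$. Let $D=1+\lfloor(\gamma-1)/(2\ell)\rfloor$, so that $D\ge3$ and $\gamma\le2\ell D$. Orient $\Gamma_0$ along Euler circuits, so that two edges enter and two leave each vertex. Take $D$ copies of its vertices, and join $v$ in one layer to $v'$ in the next whenever $v\to v'$. A cycle of this graph projects to a closed walk of $\Gamma_0$ without backtracking. Its length is therefore at least $\gamma$, and (15) holds. Here $n_0=2M\le n$, and (16) gives $\nu_\ell\ge M(D-2)\ge MD/3$. Thus $\nu_\ell/n_0\ge\gamma/(12\ell)$.

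In either case we take the direct sum of $\lfloor n/n_0\rfloor\ge n/(2n_0)$ copies, completed with unmixed generations. The numbers of phases add, and we obtain
$$N_\ell(n)\ge\frac{n\gamma}{40\,\ell}\ge\frac{x\ln x}{80}\,.$$

For $x<108$ we use instead copies of Example 1 of size $2\ell+2\le3\ell$, each carrying one hidden phase. They give at least $x/6$ phases, which exceeds $x\ln x/80$. This completes the proof of C.

## 5. Physics Beyond the Standard Model

### 5.1 Majorana neutrinos

Oscillation probabilities in vacuum depend on the PMNS matrix $U$ only through its moduli and quartets. With $n$ neutrinos, $N_2(n)$ Dirac-type phases can therefore leave every probability unchanged, even if all flavours could be produced and detected.

For Majorana neutrinos with distinct non-zero masses, CP is conserved when a rephasing of the rows makes each column of $U$ real or purely imaginary. For three generations this is equivalent to the collapse of the Majorana triangles along the real or the imaginary axis [17, 1]. For $n$ generations, the corresponding criterion is that all quartets be real and all bilinears $U_{\alpha i}U^*_{\alpha j}$ be real or imaginary.

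For $n\le5$, result A turns the first condition into $U_{\alpha k}=e^{i\varphi_\alpha}O_{\alpha k}e^{i\psi_k}$ with $O$ real. By the second condition, the $\psi_k$ within a connected component differ by multiples of $\pi/2$. Their common part can be absorbed in the rows, so CP is conserved.

For $n\ge6$, Example 1 with $\ell=3$ and $\delta=\pi/2$ satisfies both conditions and has an imaginary sextet. We conclude that **the collapse of the Majorana polygons guarantees CP invariance if and only if $n\le5$**.

### 5.2 Vector-like quarks

With three generations and $n_D$ isosinglet down-type quarks, $V$ is a $3\times(3+n_D)$ matrix with orthonormal rows. For non-degenerate masses, the gauge interactions conserve CP when $V$ can be made real [18].

Section 3.1 used only the orthogonality of the rows. A minimal walk of length greater than four thus needs all three rows and at least six columns. Hence **real quartets guarantee CP invariance for $n_D\le2$, while quartets and sextets suffice for any $n_D$**.

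Sextets are indeed needed for $n_D\ge3$. To see this, keep one row from each pair in the $6\times6$ matrix of Example 1, and add vanishing columns if $n_D>3$.

## 6. Conclusions

The quartet test of CP invariance holds for every mixing matrix up to five generations and fails from six onwards. In general one needs rephasing invariants of order $2\max(2,\lfloor n/2\rfloor)$ or, equivalently, odd powers of the commutator $[f(H_u),g(H_d)]$ up to $2\lfloor(n+2)/4\rfloor+1$. Both values are optimal. Stopping at order $2\ell$ can leave of the order of $(n/\ell)\ln(n/\ell)$ phases undetected, and never more.

Two limitations should be noted. The commutator test needs non-degenerate masses: if $H_u$ has only two distinct eigenvalues, the commutator is block off-diagonal and all its odd traces vanish. Also, eq. (2) fixes $N_\ell(n)$ only up to an absolute constant factor. The exact coefficient of $n\ln n$ for the quartets remains open.

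## References

[1] G. C. Branco and D. Emmanuel-Costa, *Flavour Physics and CP Violation in the Standard Model and Beyond*, arXiv:1402.4068.

[2] C. Jarlskog, Phys. Rev. Lett. **55** (1985) 1039.

[3] J. F. Nieves and P. B. Pal, Phys. Rev. D **36** (1987) 315.

[4] E. Jenkins and A. V. Manohar, *Rephasing Invariants of Quark and Lepton Mixing Matrices*, arXiv:0706.4313.

[5] U. Cavazos Olivas, S. R. Juárez Wysozka and P. Kielanowski, *CP violation for four generations of quarks*, arXiv:1909.09255.

[6] T. Chien and S. Waldron, *A characterisation of projective unitary equivalence of finite frames*, arXiv:1312.5393.

[7] K. Bering, *Generalized Jarlskog Invariants, Mass Degeneracies and Echelon Crosses*, arXiv:2104.10585.

[8] J. Bernabéu, G. C. Branco and M. Gronau, Phys. Lett. B **169** (1986) 243.

[9] M. Gronau, A. Kfir and R. Loewy, Phys. Rev. Lett. **56** (1986) 1538.

[10] F. del Aguila and J. A. Aguilar-Saavedra, Phys. Lett. B **386** (1996) 241, hep-ph/9605418.

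[11] S. Severini and F. Szöllősi, *A further look into combinatorial orthogonality*, arXiv:0709.3651.

[12] D. Aharonov, A. Ambainis, J. Kempe and U. Vazirani, *Quantum walks on graphs*, quant-ph/0012090.

[13] G. Calinescu, H. Karloff and Y. Rabani, SIAM J. Comput. **34** (2005) 358.

[14] M. Mendel and A. Naor, J. Eur. Math. Soc. **9** (2007) 253.

[15] P. Diţă, J. Phys. A **37** (2004) 5355.

[16] P. Erdős and H. Sachs, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe **12** (1963) 251.

[17] J. A. Aguilar-Saavedra and G. C. Branco, Phys. Rev. D **62** (2000) 096009.

[18] F. del Aguila, J. A. Aguilar-Saavedra and G. C. Branco, *CP violation from new quarks in the chiral limit*, hep-ph/9703410.
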